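\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the rainbow Mantel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal proved that three graphs on the same $n$ vertices, each with more than $\frac{26-2\sqrt7}{81}n^2$ edges, contain a triangle with one edge from each graph, and that this constant is optimal. We give a short proof of their theorem. A choice of weights turns the edge counts into a minimum degree condition. We test this condition at the ends of three suitably chosen edges, and one application of the Cauchy--Schwarz inequality then gives the sharp constant.
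\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple. The subject begins with the following result from 1907.

\begin{theorem}[Mantel \cite{Mantel}]\label{mantel}
A triangle-free graph on $n$ vertices has at most $\frac14n^2$ edges.
\end{theorem}

Now let $G_1,G_2,G_3$ be graphs on one vertex set $V$ of size $n$, and say that a pair of vertices has \emph{colour} $i$ if it is an edge of $G_i$. A pair may have several colours, or none. A \emph{rainbow triangle} consists of distinct vertices $v_1,v_2,v_3$ such that $v_1v_2$, $v_2v_3$ and $v_3v_1$ have colours $1$, $2$ and $3$ respectively. Diwan and Mubayi \cite{DM} asked how many edges in each colour guarantee a rainbow triangle.

A construction from \cite{ADGMS} shows that $\frac14n^2$ edges are not enough. Put
\[
\tau=\frac{4-\sqrt7}{9},\qquad \gamma=\frac{1+\tau^2}{2}=\frac{52-4\sqrt7}{81}>\frac12 .
\]
Since $9\tau^2-8\tau+1=0$, we have
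\begin{equation}\label{tau}
\tau^2+(1-2\tau)^2=\gamma=1-(1-2\tau)^2 .
\end{equation}
Split $V$ into parts $V_1,V_2,V_3$ with $|V_1|=|V_2|=\lfloor\tau n\rfloor$. Give each pair inside $V_i$ the two colours other than $i$, and give each remaining pair colour $3$ alone. A triangle inside a part misses a colour, and any other triangle has two edges whose only colour is $3$. So there is no rainbow triangle, while by \eqref{tau} each colour has $\frac\gamma2n^2-O(n)$ edges. Thus the constant in the next theorem cannot be lowered.

\begin{theorem}[Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal \cite{ADGMS}]\label{main}
Three graphs $G_1,G_2,G_3$ on the same $n$ vertices contain a rainbow triangle whenever each of them has more than $\frac\gamma2n^2=\frac{26-2\sqrt7}{81}n^2$ edges.
\end{theorem}

Magnant \cite{Magnant} had earlier treated the case in which every pair has a colour. The proof in \cite{ADGMS} takes a maximum matching of two-coloured pairs in a minimal counterexample and classifies the configurations between two matching edges. It then modifies the graphs twice, with the help of a symmetrization lemma, and shows that a system of quadratic inequalities in four variables has no solution. The same paper reports an independent flag algebra proof by Culver, Lidick\'y, Pfender and Volec. Later, Falgas-Ravry, Markstr\"om and R\"aty \cite{FMR} determined all triples of densities that force a rainbow triangle, by a considerably longer argument.

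Our purpose is to give a short proof of Theorem~\ref{main}, for every $n$. It uses no matchings, makes no modifications to the colouring, and has no error terms. Apart from the Cauchy--Schwarz inequality, the only result we quote is the minimax theorem for matrices.

Several ingredients are borrowed. From \cite{ADGMS} we take the idea of assuming a bound only on the sum of any two edge counts, and the focus on two-coloured pairs, called digons there. Optimizing over vertex weights goes back to Motzkin and Straus \cite{MS}. The fact that two adjacent digons with different colour sets force an uncoloured pair is pointed out in \cite{FMR}. What we add is the reduction to a degree condition with weighted colours (Lemma~\ref{weights}) and the choice of three digons at which to test it (Lemma~\ref{three}). We do not recover the more general theorem of \cite{FMR}, which suggests a question.

\begin{problem}
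Can these two lemmas be used to give a short determination of all triples of densities that force a rainbow triangle?
\end{problem}

\section{Proof}

Our model is the following familiar proof of Theorem~\ref{mantel}. Given a graph with more than $\frac14n^2$ edges, choose a probability distribution on its vertices that maximizes the chance that two independent samples are adjacent. This chance exceeds $\frac12$, and by optimality so does the weight of the neighbourhood of each vertex in the support. Hence the two ends of an edge in the support have a common neighbour. With three graphs we shall weight the colours as well as the vertices, and use three edges in place of one.

We prove the following statement, which immediately implies Theorem~\ref{main}. It is \cite[Lemma~2.3]{ADGMS} without the linear term.

\begin{lemma}\label{pairs}
If $|E(G_i)|+|E(G_j)|>\gamma n^2$ for all $1\le i<j\le3$, then there is a rainbow triangle.
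\end{lemma}

Write $C(uv)$ for the set of colours of the pair $uv$, with $C(vv)=\emptyset$. Whenever $i,j,k$ appear together, they stand for the three colours in some order. Given numbers $w_1,w_2,w_3$, we write $w(uv)=\sum_{\ell\in C(uv)}w_\ell$.

We use the minimax theorem \cite{vN} in this form. Let $(a_{iv})$ be a finite real matrix and $\delta$ a real number. If for every probability vector $q$ on the columns some row $i$ has $\sum_v a_{iv}q(v)\ge\delta$, then there is a probability vector $\lambda$ on the rows with $\sum_i\lambda_ia_{iv}\ge\delta$ for every column $v$.

\begin{lemma}\label{weights}
Under the hypothesis of Lemma~\ref{pairs}, there are a set $U\subseteq V$, a probability distribution $p$ on $U$, and numbers $w_1,w_2,w_3\in[0,\frac12]$ with sum $1$, such that any two colours occur together on some pair in $U$, and
\begin{equation}\label{degree}
\sum_{r\in U}p(r)\,w(rv)>\gamma\qquad\text{for every }v\in U.
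\end{equation}
\end{lemma}

\begin{proof}
Define symmetric bilinear forms on $\mathbb{R}^V$ by
\[
Q_i(p,q)=\frac12\sum_{u,v\in V}|C(uv)\setminus\{i\}|\,p(u)q(v).
\]
Let $p$ be a probability distribution on $V$ that maximizes $\min_iQ_i(p,p)$. Call the maximum $\delta$, and let $U$ be the support of $p$. The uniform distribution gives $Q_i$ the value $(|E(G_j)|+|E(G_k)|)/n^2$, so $\delta>\gamma$. In particular $Q_i(p,p)>\frac12$, so some pair in $U$ has both colours $j$ and $k$.

For every probability distribution $q$ on $U$ there is an $i$ with $Q_i(p,q)\ge\delta$. Otherwise, for small $\varepsilon>0$, the vector $p'=p+\varepsilon(p-q)$ would be a probability distribution with
\[
Q_i(p',p')=Q_i(p,p)+2\varepsilon\bigl(Q_i(p,p)-Q_i(p,q)\bigr)+O(\varepsilon^2)>\delta
\]
for all $i$, contrary to the choice of $p$. By the minimax theorem there are $\lambda_1,\lambda_2,\lambda_3\ge0$ with sum $1$ such that $\sum_i\lambda_iQ_i(p,\mathbf 1_v)\ge\delta$ for every $v\in U$. With $w_\ell=(1-\lambda_\ell)/2$, the left side of this inequality is the sum in \eqref{degree}.
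\end{proof}

For the rest of the paper we assume that there is no rainbow triangle.

\begin{observation}\label{obs}
Suppose that $j,k\in C(xy)$ and that $C(rx)$ and $C(ry)$ are both nonempty. If one of these two sets contains $i$, then both are equal to $\{i\}$.
\end{observation}

\begin{proof}
Say $i\in C(rx)$. If $ry$ had one of the colours $j,k$, then using the other on $xy$ would give a rainbow triangle. So $C(ry)=\{i\}$, and now the same argument gives $C(rx)=\{i\}$.
\end{proof}

A pair $xy$ with $C(xy)=\{j,k\}$ is a \emph{digon of type $i$}, or an \emph{$i$-digon}; the type is the missing colour. The \emph{score} of a vertex $r$ on an $i$-digon $e=xy$ is
\[
s_e(r)=\begin{cases}
0&\text{if $C(rx)$ or $C(ry)$ is empty,}\\
\text{the number of $i$-digons among $rx$ and $ry$}&\text{otherwise.}
\end{cases}
\]
If $ru$ and $ux$ are digons of different types, then Observation~\ref{obs}, applied to $ux$, shows that $C(rx)=\emptyset$. Hence:
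\begin{equation}\label{zero}
\text{if $ru$ and $ux$ are digons of different types, then $s_e(r)=0$ for every digon $e\ni x$.}
\end{equation}

In the construction from the introduction, a vertex can score only on digons in its own part, so its scores on three digons of different types total at most $2$. The next lemma says that this can always be arranged.

\begin{lemma}\label{three}
If digons of all three types exist, then there are digons $e_1,e_2,e_3$, with $e_i$ of type $i$, such that $s_{e_1}(r)+s_{e_2}(r)+s_{e_3}(r)\le2$ for every vertex $r$.
\end{lemma}

\begin{proof}
A \emph{triple} will mean a choice of one digon $e_i$ of each type $i$, and we write $s_i$ for $s_{e_i}$. A triple is \emph{connected} if its three edges form a connected graph.

\medskip\noindent
\emph{Case 1: there is a connected triple.} We show that any such triple works. For $i\ne j$, an end of $e_i$ is joined to an end of $e_j$ by a digon whose type is not $i$: by $e_j$ if $e_i$ and $e_j$ meet, and by $e_k$ if they do not. So by \eqref{zero}, $s_i(r)=2$ forces $s_j(r)=0$.

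It remains to exclude $s_1(r)=s_2(r)=s_3(r)=1$. In that event each $e_i$ has an end $u_i$ such that $ru_i$ is an $i$-digon, and by \eqref{zero}, $u_i$ lies on neither $e_j$ nor $e_k$. The triple is therefore a star with leaves $u_1,u_2,u_3$; call its centre $v$. Since $s_1(r)>0$, the pair $rv$ has some colour $i$. But $ru_i$ and $u_iv$ both have colours $j$ and $k$, so we have a rainbow triangle.

\medskip\noindent
\emph{Case 2: there is no connected triple.} Then no vertex lies on digons of all three types, so each vertex has at most two positive scores on any triple. It therefore suffices to find a triple with the following property for each $i$:
\begin{equation}\label{alone}
s_i(r)=2\quad\Longrightarrow\quad s_j(r)=s_k(r)=0 .
\end{equation}
Call $e_i$ \emph{anchored} if, for some $j\ne i$, a $j$-digon joins an end $u$ of $e_i$ to an end of $e_j$. An anchored $e_i$ satisfies \eqref{alone}. Indeed, if $s_i(r)=2$, then $ru$ is an $i$-digon, so $s_j(r)=0$ by \eqref{zero}. Also $s_k(r)=0$, because a $k$-digon at $r$ would form a connected triple with $ru$ and the $j$-digon at $u$.

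If no two digons of different types meet, then every triple satisfies \eqref{alone}. Otherwise, by symmetry, we may choose $e_1$ and $e_2$ to meet, and then both are anchored. If some $3$-digon has an end $u$ with $s_1(u)+s_2(u)>0$, take it as $e_3$; it is anchored too. If there is no such $3$-digon, then \eqref{alone} holds for $i=3$ with any choice of $e_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pairs}]
Suppose that there is no rainbow triangle. Take $U$, $p$ and $w_1,w_2,w_3$ from Lemma~\ref{weights}, and delete the vertices outside $U$. Number the colours so that $w_3$ is the largest weight. Let $\E$ denote the average over a vertex $r$ chosen according to $p$. By \eqref{degree}, any two vertices $x,y$ satisfy
\begin{equation}\label{sum}
\E\,[w(rx)+w(ry)]>2\gamma>1 .
\end{equation}

\begin{claim}\label{c1}
No pair has all three colours.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c1}]
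Suppose that $xy$ does. By Observation~\ref{obs}, for each $r$ the sets $C(rx)$ and $C(ry)$ are both singletons, or one of them is empty. Since the weights are at most $\frac12$ and sum to $1$, either alternative gives $w(rx)+w(ry)\le1$. This contradicts \eqref{sum}.
\end{proof}

Put $c_i=w_j+w_k-w_3$, so that $c_1=w_2$, $c_2=w_1$ and $c_3=w_1+w_2-w_3$.

\begin{claim}\label{c2}
If $e=xy$ is an $i$-digon, then $w(rx)+w(ry)\le2w_3+c_i\,s_e(r)$ for every vertex $r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c2}]
If one of $C(rx)$ and $C(ry)$ is empty, then $s_e(r)=0$, and the other set has at most two colours by Claim~\ref{c1}. Otherwise, by Observation~\ref{obs}, each of the two sets is either a singleton, of weight at most $w_3$, or $\{j,k\}$, of weight $w_3+c_i$.
\end{proof}

By Lemma~\ref{weights} and Claim~\ref{c1}, digons of all three types exist. Choose $e_1,e_2,e_3$ as in Lemma~\ref{three}, and put $m=\gamma-w_3$. Note that $m>0$, since $w_3\le\frac12$. Averaging Claim~\ref{c2} and using \eqref{sum} gives $2m<c_i\,\E\,s_{e_i}(r)$. Hence each $c_i$ is positive, and
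\[
m\Bigl(\frac1{c_1}+\frac1{c_2}+\frac1{c_3}\Bigr)<\frac12\,\E\,[s_{e_1}(r)+s_{e_2}(r)+s_{e_3}(r)]\le1 .
\]
On the other hand, \eqref{tau} gives
\[
\tau^2c_1+\tau^2c_2+(1-2\tau)^2c_3=\gamma(w_1+w_2)-(1-\gamma)w_3=\gamma-w_3=m .
\]
So by the Cauchy--Schwarz inequality,
\[
m\Bigl(\frac1{c_1}+\frac1{c_2}+\frac1{c_3}\Bigr)\ge\bigl(\tau+\tau+(1-2\tau)\bigr)^2=1 .
\]
This contradiction proves Lemma~\ref{pairs}, and with it Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ADGMS}
R.~Aharoni, M.~DeVos, S.~Gonz\'alez Hermosillo de la Maza, A.~Montejano and R.~\v{S}\'amal,
\emph{A rainbow version of Mantel's theorem},
Advances in Combinatorics 2020:2, 12 pp.; arXiv:1812.11872.

\bibitem{DM}
A.~Diwan and D.~Mubayi,
\emph{Tur\'an's theorem with colors},
manuscript, 2006.

\bibitem{FMR}
V.~Falgas-Ravry, K.~Markstr\"om and E.~R\"aty,
\emph{Rainbow variations on a theme by Mantel: extremal problems for Gallai colouring templates},
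Combinatorica \textbf{44} (2024), 977--1010; arXiv:2212.07180.

\bibitem{Magnant}
C.~Magnant,
\emph{Density of Gallai multigraphs},
Electron. J. Combin. \textbf{22} (2015).

\bibitem{Mantel}
W.~Mantel,
\emph{Problem 28},
Wiskundige Opgaven \textbf{10} (1907), 60--61.

\bibitem{MS}
T.~S.~Motzkin and E.~G.~Straus,
\emph{Maxima for graphs and a new proof of a theorem of Tur\'an},
Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem{vN}
J.~von Neumann,
\emph{Zur Theorie der Gesellschaftsspiele},
Math. Ann. \textbf{100} (1928), 295--320.

\end{thebibliography}

\end{document}
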